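\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dyad}{\mathcal{D}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\mre}{Re}

\title[Nevanlinna--Pick interpolation in BMOA]{Nevanlinna--Pick interpolation in BMOA and restrictions of Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{BMOA, Nevanlinna--Pick interpolation, model spaces, Muckenhoupt weights, Bloch space}
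\subjclass[2020]{30E05 (Primary); 30H35, 30H30, 42B35, 47A57 (Secondary)}

\begin{document}

\begin{abstract}
We characterize the restrictions of BMOA functions to an arbitrary subset of the unit disc, by a John--Nirenberg condition on Pick matrices. Sundberg's theorem is the case of an interpolating sequence. The result holds modulo any inner function $\theta$, with absolute constants, and it describes the dual of the model space $K^1_\theta$ without the one-component hypothesis of Bessonov. We also prove a holomorphic version of Wolff's restriction theorem, for scalar or matrix outer functions with $A_2$ modulus, and we extend Wolff's original theorem to matrix weights. Finally, we give a negative answer to a question of Dayan, Llinares and Perfekt on the traces of Bloch functions and Bloch martingales.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be normalized arc length on the unit circle $\T$. For an arc $I$, put $|I|=m(I)$ and let $\langle u\rangle_I$ be the mean of $u$ over $I$. A weight $w$ is in the Muckenhoupt class $A_p$, $1<p<\infty$, when $\langle w\rangle_I\langle w^{-1/(p-1)}\rangle_I^{p-1}$ is bounded independently of $I$. Wolff determined which weights on a subset of $\T$ are pieces of $A_p$ weights.

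\begin{theo}[Wolff, see {\cite[Chapter IV]{GR}}]\label{thm:wolff}
A weight $w$ on a measurable set $\Omega\subset\T$ agrees almost everywhere with an $A_p$ weight if and only if, for some $\sigma>1$,
\[
\sup_I\,\langle w^\sigma\chi_\Omega\rangle_I\,\langle w^{-\sigma/(p-1)}\chi_\Omega\rangle_I^{p-1}<\infty .
\]
\end{theo}

Let $\omega_z$ be harmonic measure at a point $z$ of the unit disc $\D$, and write $u(z)=\int u\,d\omega_z$ for $u\in L^1(\T)$. We equip $\BMO$, and its subspace $\BMOA=\BMO\cap H^2$, with Garsia's seminorm
\[
\|u\|_*=\sup_{z\in\D}\|u-u(z)\|_{L^2(\omega_z)} .
\]
Put $\tau_z(a)=(z-a)/(1-\bar za)$ and $\rho(z,a)=|\tau_z(a)|$. By Carleson's theorem, a sequence $(z_n)$ is interpolating for $H^\infty$ exactly when it is $\rho$-separated and $\sup_z\sum_n(1-\rho^2(z,z_n))<\infty$. Starting from Theorem~\ref{thm:wolff}, Sundberg found the values that $\BMOA$ functions can take on such a sequence.

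\begin{theo}[Sundberg \cite{Sundberg}]\label{thm:sundberg}
Let $(z_n)$ be interpolating for $H^\infty$. There is $F\in\BMOA$ with $F(z_n)=w_n$ for all $n$ if and only if, for some $\beta\colon\D\to\C$ and some $\lambda>0$,
\[
\sup_{z\in\D}\sum_n e^{\lambda|w_n-\beta(z)|}\big(1-\rho^2(z,z_n)\big)<\infty .
\]
\end{theo}

Dayan, Llinares and Perfekt \cite{DLP} asked how far these two theorems extend. They proved a version of the first for B\'ekoll\'e--Bonami weights, and they proposed a version of the second for Bloch functions.

Wolff's theorem allows any set, while Sundberg's allows only interpolating sequences. On those, holomorphy imposes no condition, since any bounded error can be removed by a function in $H^\infty$. On a general set it does impose conditions, and the values must also satisfy constraints that involve many nearby points at once. For $H^\infty$ these are encoded in Pick's theorem and in Sarason's generalization of it \cite{Sarason}. That theory does not apply to $\BMOA$, which is not an algebra and is not stable under multiplication by inner functions. Beyond Theorem~\ref{thm:sundberg}, the closest result we know is Bessonov's description \cite{Bessonov} of the dual of $K^1_\theta$ for one-component inner functions $\theta$. Traces of model subspaces of $\BMOA$ on interpolating sequences are studied in \cite{Dyakonov}.

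The purpose of this paper is to remove every assumption on the set. Let $E\subset\D$ be non-empty. For $v\colon E\to\C$, $z\in\D$ and $1\le q<\infty$, define the \emph{Pick norms}
\begin{equation}\label{eq:picknorm}
\|v\|_{z,q}=\inf\big\{\|F\|_{L^q(\omega_z)}\,:\,F\in H^q,\ F|_E=v\big\},\qquad \|v\|_z=\|v\|_{z,2},
\end{equation}
where $\inf\emptyset=\infty$. The norm $\|v\|_z$ can be read off from the data. Indeed, $\|v\|_z\le C$ if and only if the Pick matrix
\[
\left[\frac{C^2}{1-\tau_z(a)\overline{\tau_z(b)}}-v(a)\overline{v(b)}\right]_{a,b\in E'}
\]
is positive semidefinite for every finite $E'\subset E$. Our main result is as follows.

\begin{theo}\label{thm:main}
For any non-empty $E\subset\D$ and any $w\colon E\to\C$, the following are equivalent.
\begin{enumerate}
\item There is $F\in\BMOA$ with $F|_E=w$.
\item There are $\beta\colon\D\to\C$, $\lambda_0>0$ and $C_0\ge1$ such that
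\[
\big\|e^{\lambda(w-\beta(z))}\big\|_z\le C_0,\qquad z\in\D,\ \lambda\in\C,\ |\lambda|=\lambda_0 .
\]
\item There are $\beta\colon\D\to\C$ and $\lambda_1,C_1>0$ such that, for each $z\in\D$, $w$ has an extension $F_z\in H^1$ with $\int e^{\lambda_1|F_z-\beta(z)|}\,d\omega_z\le C_1$.
\end{enumerate}
If \textup{(2)} holds, then $F$ can be chosen with $\|F\|_*\lesssim C_0/\lambda_0$.
\end{theo}

If $E=(z_n)$ is interpolating, then $\|v\|_z^2\simeq\sum_n|v(z_n)|^2(1-\rho^2(z,z_n))$ uniformly in $z$, by the Shapiro--Shields theorem \cite{SS}. Condition (2) then reduces to Sundberg's. Condition (3) is a local-to-global principle: extensions that obey the John--Nirenberg inequality at one point each can be replaced by a single extension that obeys it at all points.

The theorem is a consequence of a formula that allows multiple points and singular factors, and in which $\beta$ is explicit. Let $\theta$ be a non-constant inner function, and write $F\equiv f$ when $F-f\in\theta H^1$. For $f\in H^q$, define $\|f\|_{z,q}$ and $\|f\|_z$ as in \eqref{eq:picknorm}, with $F\equiv f$ in place of $F|_E=v$. Let $\widetilde f(z)$ be the constant $c$ that minimizes $\|f-c\|_z$. For $f\in\bigcap_{q<\infty}H^q$, put
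\[
N_\theta(f)=\sup_{z\in\D}\ \sup_{k\ge1}\left(\frac{\|(f-\widetilde f(z))^k\|_z}{k!}\right)^{1/k}.
\]

\begin{theo}\label{thm:inner}
For every non-constant inner function $\theta$ and every $f\in\bigcap_{q<\infty}H^q$,
\[
\inf\big\{\|F\|_*\,:\,F\in\BMOA,\ F\equiv f\big\}\simeq N_\theta(f),
\]
with absolute constants.
\end{theo}

Let $K^p_\theta=H^p\cap\bar z\theta\overline{H^p}$, and let $P_\theta$ be the orthogonal projection onto $K^2_\theta$. Then $\|f\|_z=\|P_\theta(fk_z)\|_{2}$, where $k_z$ is the normalized Szeg\H{o} kernel. Theorem~\ref{thm:inner} is therefore an analogue of Sarason's lifting theorem for $\BMOA$ symbols. It also gives an intrinsic form to the known identity $(K^1_\theta)^*=P_\theta(\BMOA)$, for which see \cite{OLoughlin}.

\begin{coro}\label{cor:dual}
For every non-constant inner function $\theta$ and every $f\in\bigcap_{q<\infty}H^q$,
\[
\sup\Big\{\Big|\int g\bar f\,dm\Big|\,:\,g\in K^2_\theta,\ g(0)=0,\ \|g\|_1\le1\Big\}\simeq N_\theta(f),
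\]
with absolute constants. Every bounded functional on $K^1_\theta\cap zH^1$ is represented on $K^2_\theta\cap zH^2$ by such an $f\in K^2_\theta$.
\end{coro}

We turn to the multiplicative problem, which we solve for matrix functions. A positive definite $d\times d$ matrix weight $W$ belongs to $A_p$ if
\begin{equation}\label{eq:matrixAp}
\sup_I\ \inf_{B\in\GL_d(\C)}\big\langle\|W^{1/p}B^{-1}\|^p\big\rangle_I^{1/p}\,\big\langle\|BW^{-1/p}\|^{p'}\big\rangle_I^{1/p'}<\infty .
\end{equation}
This is a restatement of the usual definition by reducing matrices \cite{Goldberg,TV}. We call a holomorphic matrix function $O$ a \emph{Helson--Szeg\H{o} function} if $O$ and $O^{-1}$ have entries in $H^2$ and $O^*O\in A_2$. For $d=1$ these are the outer functions with $|O|^2\in A_2$. Pick norms of matrix functions are defined as before, using the operator norm. Our second main result is the holomorphic counterpart of Theorem~\ref{thm:wolff}.

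\begin{theo}\label{thm:outer}
Let $E\subset\D$ be non-empty. A function $V\colon E\to\GL_d(\C)$ is the restriction of a Helson--Szeg\H{o} function if and only if, for some $q>2$,
\begin{equation}\label{eq:outer}
\sup_{z\in\D}\ \inf_{B\in\GL_d(\C)}\|VB^{-1}\|_{z,q}\,\|BV^{-1}\|_{z,q}<\infty .
\end{equation}
For $d=1$ the condition reads $\sup_z\|V\|_{z,q}\|1/V\|_{z,q}<\infty$.
\end{theo}

The same method extends Wolff's theorem itself to matrix weights.

\begin{theo}\label{thm:matrixwolff}
Let $1<p<\infty$, and let $W$ be a positive definite matrix weight on a set $\Omega\subset\T$ of positive measure. Then $W$ agrees almost everywhere with a matrix $A_p$ weight if and only if, for some $\sigma>1$,
\begin{equation}\label{eq:matrixwolff}
\sup_I\ \inf_{B\in\GL_d(\C)}\big\langle\|W^{1/p}B^{-1}\|^{p\sigma}\chi_\Omega\big\rangle_I^{\frac1{p\sigma}}\big\langle\|BW^{-1/p}\|^{p'\sigma}\chi_\Omega\big\rangle_I^{\frac1{p'\sigma}}<\infty .
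\end{equation}
\end{theo}

The proofs rest on two observations. First, $z\mapsto\|v\|_{z,q}^q$ is an infimum of positive harmonic functions. It therefore satisfies Harnack's inequality and a weak-type maximal inequality, whatever the geometry of $E$. Second, these two properties suffice to insert a Muckenhoupt weight between the Pick norms of $v$ and the reciprocals of those of $1/v$. This is done in Section~\ref{sec:insertion} by a recursion on the dyadic tree, with no factorization of weights.

The remaining tools are classical. The plan of first finding a $\BMO$ function and then correcting it by a bounded one is Sundberg's. We make the correction with Bonsall's reproducing kernel test \cite{Bonsall}, recalled in Section~\ref{sec:pick}, and, for Theorem~\ref{thm:outer}, with Treil's stable rank theorem \cite{Treil}. Theorems~\ref{thm:main} and~\ref{thm:inner} are proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:outer} and~\ref{thm:matrixwolff} in Section~\ref{sec:outer}.

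Finally, we return to the Bloch space. Two sub-Gaussian variants of Sundberg's condition are shown in \cite{DLP} to be necessary for Bloch interpolation; they are \eqref{eq:dlp1} and \eqref{eq:dlp2} below. Question~1 of \cite{DLP} asks whether either is sufficient on interpolating sequences. In Section~\ref{sec:bloch} we show that they are not sufficient even together.

\begin{theo}\label{thm:bloch}
There are an interpolating sequence $(z_n)$ and numbers $w_n\ge0$ that satisfy both \eqref{eq:dlp1} and \eqref{eq:dlp2}, and such that $\mre F(z_n)-w_n$ is unbounded for every Bloch function $F$.
\end{theo}

We do not characterize the trace of the Bloch space in this paper.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. Constants may depend on $d$, on the exponents, and on the constants in the hypotheses, but on nothing else unless stated. The dyadic arcs of $\T$ form the family $\dyad$. Two of them are \emph{neighbours} if they have the same length and are adjacent. If $I$ has centre $\zeta_I$, then $z_I=(1-|I|)\zeta_I$, and $3I$ is the concentric arc of length $\min(3|I|,1)$. The sets
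\[
T(I)=\{r\zeta\,:\,\zeta\in I,\ |I|/2<1-r\le|I|\},\qquad I\in\dyad,
\]
partition $\D$, and $\omega_z\simeq\omega_{z_I}$ for $z\in T(I)$.

\section{Pick norms}\label{sec:pick}

We use the following facts about $\BMO$ from \cite[Chapter VI]{Garnett}. The John--Nirenberg inequality says that, if $\|u\|_*\le1$, then
\begin{equation}\label{eq:JN}
\int e^{c|u-u(z)|}\,d\omega_z\le C,\qquad\|u-u(z)\|_{L^q(\omega_z)}\le Cq,\qquad z\in\D,\ q\ge1,
\end{equation}
with absolute $c,C>0$. Also, $\|u\|_*\simeq\sup_z\|u-u(z)\|_{L^1(\omega_z)}$. Fefferman's theorem identifies the dual of $zH^1$ with $\BMOA/\C$. Equivalently, if $P_-$ denotes the projection onto negative frequencies, then each $u\in\BMO$ satisfies $P_-u=P_-b$ for some $b$ with $\|b\|_\infty\lesssim\|u\|_*$.

Fix a non-constant inner function $\theta$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|fg\|_{z,r}\le\|f\|_{z,q}\,\|g\|_{z,s},\qquad \frac1r=\frac1q+\frac1s\le1,
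\end{equation}
also for matrix functions. Put
\[
\delta(z)=1-|\theta(z)|^2,\qquad g_z=1-\overline{\theta(z)}\,\theta .
\]
Then $g_z\equiv1$, $|g_z|\le2$, and $\int|g_z|^2\,d\omega_z=\int g_z\,d\omega_z=\delta(z)$.

\begin{lemma}\label{lem:const}
For $z\in\D$ we have $\|1\|_z=\delta(z)^{1/2}$ and $\|1\|_{z,1}\ge\delta(z)/2$. Moreover, for $f\in H^2$ and any $F\in H^2$ with $F\equiv f$,
\begin{equation}\label{eq:berezin}
\widetilde f(z)=\frac1{\delta(z)}\int F\,|g_z|^2\,d\omega_z .
\end{equation}
\end{lemma}

\begin{proof}
For $h\in H^1$,
\[
\int\theta h\,\overline{g_z}\,d\omega_z=\int h\,(\theta-\theta(z))\,d\omega_z=0 .
\]
Hence $\int G\,\overline{g_z}\,d\omega_z=\delta(z)$ whenever $G\equiv1$, which gives the bound for $\|1\|_{z,1}$. It also shows that $g_z$ is the projection of $1$ onto the orthogonal complement of $\theta H^2$ in $L^2(\omega_z)$. Thus $\|1\|_z^2=\delta(z)$ and $\widetilde f(z)=\delta(z)^{-1}\int f\,\overline{g_z}\,d\omega_z$. Since $Fg_z\equiv f$, this is \eqref{eq:berezin}.
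\end{proof}

For $r=2$, the next lemma is Bonsall's theorem \cite{Bonsall} combined with Nehari's. We include its short proof.

\begin{lemma}\label{lem:bonsall}
Let $1<r<\infty$ and $u\in L^r(\T)$. Suppose that
\[
\inf_{h\in H^r}\|u+\theta h\|_{L^r(\omega_z)}\le1\qquad\text{for every }z\in\D .
\]
Then there is $h\in H^r$ with $\|u+\theta h\|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
Let $\phi=P_-(\bar\theta u)$. For $h\in H^r$ and $z\in\D$,
\[
P_-\big((\bar\theta u+h)\circ\tau_z\big)=\phi\circ\tau_z-\phi(z).
\]
The theorem of M.~Riesz gives $\|\phi-\phi(z)\|_{L^r(\omega_z)}\lesssim1$ for all $z$, so $\|\phi\|_*\lesssim1$. Choose $b$ with $P_-b=\phi$ and $\|b\|_\infty\lesssim1$. Then $h=b-\bar\theta u$ lies in $H^r$, and $u+\theta h=\theta b$.
\end{proof}

\section{Insertion of weights}\label{sec:insertion}

For a seminorm $\ell$ on $\C^d$, let
\[
\ell^*(y)=\sup\{|\langle x,y\rangle|:\ell(x)\le1\}\in[0,\infty].
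\]
By the bipolar theorem, two seminorms satisfy $\ell\le(\ell')^*$ if and only if $\ell'\le\ell^*$. In that case we call them \emph{compatible}. For $d=1$ this only says that $\ell(1)\ell'(1)\le1$.

The following lemma is an insertion theorem in the spirit of Neugebauer's \cite{Neugebauer}. Its proof moves a norm down the dyadic tree and changes it only when one of two constraints forces it to. For $d=1$ this is the play operator of hysteresis theory \cite{KP}. Working with norms rather than matrices is standard for matrix weights; see \cite{BCU,Goldberg}.

\begin{lemma}\label{lem:insertion}
Let $q,\tilde q>0$ and $H\ge1$. Suppose that the seminorms $\ell_I,\ell'_I$ on $\C^d$, $I\in\dyad$, have the following properties.
\begin{enumerate}
\item[(a)] $\ell_I$ and $\ell_I'$ are compatible.
\item[(b)] $\ell_I\le H\ell_J$ and $\ell'_I\le H\ell'_J$ whenever $I$ and $J$ are neighbours.
\item[(c)] For all $I\in\dyad$, $x\in\C^d$ and $t>0$,
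\[
m\Big\{\zeta\in I:\sup_{J\in\dyad,\ \zeta\in J\subset I}\ell_J(x)>t\Big\}\le H\Big(\frac{\ell_I(x)}t\Big)^q|I|,
\]
and the same holds for $\ell'$ with the exponent $\tilde q$.
\end{enumerate}
Then there are positive definite matrices $R_I$, $I\in\dyad$, and a measurable positive definite matrix function $R$ on $\T$ such that
\begin{gather}
\ell_I(x)\le|R_Ix|,\qquad\ell'_I(y)\le\sqrt d\,|R_I^{-1}y|,\label{eq:ins1}\\
\|R_IR_J^{-1}\|\le H\sqrt d\quad\text{for neighbours }I,J,\label{eq:ins2}\\
\begin{gathered}
m\{\zeta\in I:\|R(\zeta)R_I^{-1}\|>t\}\lesssim t^{-q}|I|,\\
m\{\zeta\in I:\|R_IR(\zeta)^{-1}\|>t\}\lesssim t^{-\tilde q}|I| .
\end{gathered}\label{eq:ins3}
\end{gather}
For almost every $\zeta$, the matrix $R(\zeta)$ is a cluster point of the sequence $(R_I)_{I\ni\zeta}$.
\end{lemma}

\begin{proof}
Let $\hat I$ denote the parent of $I$, and let $X_{\hat\T}$ stand for the Euclidean norm. Define norms recursively by
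\begin{equation}\label{eq:recursion}
Y_I=\max(X_{\hat I}^*,\ell_I'),\qquad X_I=\max(\ell_I,Y_I^*).
\end{equation}
Both $\ell_I$ and $Y_I^*$ are at most $(\ell'_I)^*$, the first by (a). Therefore
\begin{equation}\label{eq:between}
\ell_I\le X_I,\qquad\ell_I'\le X_I^* .
\end{equation}
Since $Y_I^*\le X_{\hat I}$ and $X_I^*\le Y_I$, we have $X_I\le\max(X_{\hat I},\ell_I)$ and $X_I^*\le\max(X^*_{\hat I},\ell'_I)$. Iterating, for $J\subset I$,
\begin{equation}\label{eq:lazy}
X_J\le\max\Big(X_I,\max_{J\subset L\subset I}\ell_L\Big),\qquad X_J^*\le\max\Big(X_I^*,\max_{J\subset L\subset I}\ell'_L\Big),
\end{equation}
where $L$ ranges over dyadic arcs.

We claim that $X_I\le HX_J$ for neighbours $I,J$. Their parents are equal or neighbours, so by induction on the generation $X_{\hat I}\le HX_{\hat J}$. Together with (b), this gives $Y_I\ge Y_J/H$, that is, $Y_I^*\le HY_J^*$. The claim follows from \eqref{eq:recursion} and (b). Note that the constant does not grow from one generation to the next.

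By John's theorem there is a positive definite matrix $R_I$ with
\[
X_I(x)\le|R_Ix|\le\sqrt d\,X_I(x),\qquad\text{and hence}\qquad|R_I^{-1}y|\le X_I^*(y)\le\sqrt d\,|R_I^{-1}y| .
\]
Now \eqref{eq:ins1} follows from \eqref{eq:between}, and \eqref{eq:ins2} from the claim.

Fix $I$, and let $x_j=R_I^{-1}e_j$, where $(e_j)$ is the standard basis. Then $\ell_I(x_j)\le X_I(x_j)\le1$. For $J\subset I$, \eqref{eq:lazy} gives
\[
\|R_JR_I^{-1}\|\le\sqrt d\sum_jX_J(x_j)\le\sqrt d\sum_j\max\Big(1,\max_{J\subset L\subset I}\ell_L(x_j)\Big).
\]
By (c), the set of $\zeta\in I$ at which $\sup_{\zeta\in J\subset I}\|R_JR_I^{-1}\|>t$ has measure $\lesssim t^{-q}|I|$. The same argument with $X^*$, $\ell'$ and the vectors $R_Ie_j$ gives the corresponding bound, with exponent $\tilde q$, for $\|R_J^{-1}R_I\|=\|R_IR_J^{-1}\|$.

Taking $I=\T$, we see that for almost every $\zeta$ the sequence $(R_J)_{J\ni\zeta}$ stays in a compact set of positive definite matrices. Its cluster set depends measurably on $\zeta$, and we let $R$ be a measurable selection from it. The two maximal estimates imply \eqref{eq:ins3}.
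\end{proof}

We now apply the lemma to Pick norms modulo $\theta$.

\begin{prop}\label{prop:insertion}
Let $1\le s<q<\infty$, and let $V,V'$ be $d\times d$ matrix functions with entries in $H^q$. Suppose that for each $z\in\D$ there is $B_z\in\GL_d(\C)$ with
\[
\|VB_z^{-1}\|_{z,q}\le\kappa,\qquad\|B_zV'\|_{z,q}\le\kappa .
\]
Then there are a positive definite matrix function $R$ on $\T$ and positive definite matrices $R_z$ such that, for all $z\in\D$,
\begin{gather}
\|VR_z^{-1}\|_{z,q}+\|R_zV'\|_{z,q}\lesssim1,\label{eq:prop1}\\
\|RR_z^{-1}\|_{L^s(\omega_z)}+\|R_zR^{-1}\|_{L^s(\omega_z)}\lesssim1 .\label{eq:prop2}
\end{gather}
The constants depend only on $d,q,s$ and $\kappa$.
\end{prop}

\begin{proof}
Define
\[
\ell_I(x)=\frac1\kappa\inf_{F\equiv V}\|Fx\|_{L^q(\omega_{z_I})},\qquad\ell_I'(y)=\frac1\kappa\inf_{G\equiv V'}\|G^*y\|_{L^q(\omega_{z_I})} .
\]
For $x\ne0$, the function $Fx$ ranges over the whole coset $Vx+\theta H^q(\C^d)$. So $\ell_I$ is a seminorm, and similarly so is $\ell'_I$. With $B=B_{z_I}$, we have $\ell_I(x)\le|Bx|$ and $\ell'_I(y)\le|(B^*)^{-1}y|$. These two norms are dual to each other, which proves (a). Harnack's inequality gives (b).

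For (c), we use that every integrable $u\ge0$ satisfies
\begin{equation}\label{eq:weak}
m\Big\{\zeta\in I:\sup_{\zeta\in J\subset I}u(z_J)>t\Big\}\lesssim\frac{u(z_I)}t\,|I| .
\end{equation}
Indeed, the part of $u$ outside $3I$ contributes at most $Cu(z_I)$ to $u(z_J)$. The part inside $3I$ has integral $\lesssim u(z_I)|I|$, and its contribution is dominated by its Hardy--Littlewood maximal function at $\zeta$. Now fix $F\equiv V$ and let $u=|Fx|^q$. Then $\kappa^q\ell_J(x)^q\le u(z_J)$ for all $J$. Applying \eqref{eq:weak} and taking the infimum over $F$ gives (c) for $\ell$. The proof for $\ell'$ is the same, with $\tilde q=q$.

Take $R$ and $R_I$ from Lemma~\ref{lem:insertion}, and put $R_z=R_I$ for $z\in T(I)$. It suffices to treat $z=z_I$. By \eqref{eq:ins1}, $\ell_I(R_I^{-1}e_j)$ and $\ell_I'(R_Ie_j)$ are bounded. Representatives of the columns of $VR_I^{-1}$ can be chosen independently of one another, and so can those of the rows of $R_IV'$. This gives \eqref{eq:prop1}.

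Let $I_k$ be the ancestor of $I$ of length $2^k|I|$. By \eqref{eq:ins3} there is $\zeta\in I$ at which
\[
\|RR_I^{-1}\|+\|R_IR^{-1}\|\lesssim1\qquad\text{and}\qquad\|RR_{I_k}^{-1}\|+\|R_{I_k}R^{-1}\|\lesssim2^{k/q},
\]
since, with large enough constants, each inequality fails on a set of measure less than $|I|/2$. Hence
\[
\|R_{I_k}R_I^{-1}\|+\|R_IR_{I_k}^{-1}\|\lesssim2^{k/q}.
\]
By \eqref{eq:ins2} and \eqref{eq:ins3}, the mean of $\|RR_{I_k}^{-1}\|^s+\|R_{I_k}R^{-1}\|^s$ over $3I_k$ is bounded. The density of $\omega_{z_I}$ is at most $C\sum_k2^{-k}|I_k|^{-1}\chi_{3I_k}$. Therefore
\[
\int\big(\|RR_I^{-1}\|^s+\|R_IR^{-1}\|^s\big)\,d\omega_{z_I}\lesssim\sum_{k\ge0}2^{-k}\,2^{ks/q}\lesssim1 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:inner}}\label{sec:proof}

Both theorems follow from the next statement, in which $\beta$ is arbitrary.

\begin{theo}\label{thm:suff}
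Let $\theta$ be a non-constant inner function, $f\in\bigcap_{q<\infty}H^q$ and $M>0$. Suppose that for some $\beta\colon\D\to\C$,
\begin{equation}\label{eq:moments}
\|(f-\beta(z))^k\|_z\le k!\,M^k,\qquad z\in\D,\ k\ge1 .
\end{equation}
Then there is $F\in\BMOA$ with $F\equiv f$ and $\|F\|_*\le CM$, where $C$ is absolute.
\end{theo}

\begin{proof}
We may assume that $M=1$. By Lemma~\ref{lem:const}, \eqref{eq:moments} also holds for $k=0$.

\emph{Step 1: exponentials of $f$.} The norms $\|\cdot\|_z$ are equivalent complete norms on $H^2/\theta H^2$. The binomial formula and \eqref{eq:moments} give $\|f^k\|_z\le k!\,e^{|\beta(z)|}$. So for $|\lambda|=1/2$ the series $\sum_k\lambda^kf^k/k!$ converges absolutely in this quotient. Let $e_\lambda\in H^2$ represent its sum. Multiplying absolutely convergent series, and using \eqref{eq:holder}, we find that
\[
e_\lambda\equiv e^{\lambda\beta(z)}\sum_{k\ge0}\frac{\lambda^k(f-\beta(z))^k}{k!},\qquad e_\lambda e_{-\lambda}\equiv1,
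\]
where the series is again summed in the quotient. The first relation gives an upper bound for $\|e_\lambda\|_z$. The second gives $\|e_\lambda\|_z\|e_{-\lambda}\|_z\ge\delta(z)/2$, by Lemma~\ref{lem:const}. Combining the two,
\begin{equation}\label{eq:twosided}
\frac{\delta(z)}4\,\big|e^{\lambda\beta(z)}\big|\le\|e_\lambda\|_z\le2\,\big|e^{\lambda\beta(z)}\big|,\qquad z\in\D,\ |\lambda|=\frac12 .
\end{equation}

\emph{Step 2: a $\BMO$ function close to the data.} Fix $\lambda$ with $|\lambda|=1/2$. Apply Proposition~\ref{prop:insertion} with $d=1$, $q=2$, $s=1$, $V=e_\lambda$, $V'=e_{-\lambda}$, $B_z=e^{\lambda\beta(z)}$ and $\kappa=2$. We obtain a weight $R$ and numbers $R_z>0$ with
\[
\|e_\lambda\|_z\lesssim R_z,\qquad\|e_{-\lambda}\|_z\lesssim\frac1{R_z},\qquad\int\Big(\frac R{R_z}+\frac{R_z}R\Big)\,d\omega_z\lesssim1 .
\]
By the lower bound in \eqref{eq:twosided} for $\pm\lambda$, and since $\log^2t\le t+1/t$,
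\[
\big|\log R_z-\mre(\lambda\beta(z))\big|\lesssim\log\frac e{\delta(z)},\qquad\|\log R-\log R_z\|_{L^2(\omega_z)}\lesssim1 .
\]
Let $R^{(1)}$ and $R^{(2)}$ correspond to $\lambda=1/2$ and $\lambda=-i/2$, and put
\[
U=2\log R^{(1)}+2i\log R^{(2)},\qquad c_z=2\log R_z^{(1)}+2i\log R_z^{(2)} .
\]
Then
\begin{equation}\label{eq:U}
\|U-c_z\|_{L^2(\omega_z)}\lesssim1,\qquad|c_z-\beta(z)|\lesssim\log\frac e{\delta(z)} .
\end{equation}
In particular, $\|U\|_*\lesssim1$.

\emph{Step 3: the bounded correction.} The second bound in \eqref{eq:U} deteriorates where $|\theta|$ is close to $1$, but there the constants have small Pick norm. By \eqref{eq:moments} with $k=1$, Lemma~\ref{lem:const} and \eqref{eq:U},
\begin{align*}
\inf_{h\in H^2}\|f-U+\theta h\|_{L^2(\omega_z)}
&\le\|f-\beta(z)\|_z+|\beta(z)-c_z|\,\|1\|_z+\|c_z-U\|_{L^2(\omega_z)}\\
&\lesssim1+\delta(z)^{1/2}\log\frac e{\delta(z)}\lesssim1 .
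\end{align*}
Lemma~\ref{lem:bonsall} provides $h\in H^2$ with $\|f+\theta h-U\|_\infty\lesssim1$. The function $F=f+\theta h$ is in $H^2$, and it differs from $U$ by a bounded function. Hence $F\in\BMOA$ and $\|F\|_*\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Theorem~\ref{thm:suff}, with $\beta=\widetilde f$ and any $M>N_\theta(f)$, bounds the infimum by $CN_\theta(f)$.

Conversely, let $F\equiv f$ with $\|F\|_*\le1$. Fix $z$ and write $\delta=\delta(z)$. The measure $\delta^{-1}|g_z|^2\omega_z$ is a probability measure, and it is at most $4\delta^{-1}\omega_z$. By \eqref{eq:berezin}, Jensen's inequality and \eqref{eq:JN},
\[
e^{c|\widetilde f(z)-F(z)|}\le\frac4\delta\int e^{c|F-F(z)|}\,d\omega_z\lesssim\frac1\delta .
\]
Thus $|\widetilde f(z)-F(z)|\le C\log(e/\delta)$. Since $(f-\widetilde f(z))^k\equiv(F-\widetilde f(z))^kg_z$,
\[
\|(f-\widetilde f(z))^k\|_z\le2^{k+1}\|F-F(z)\|^k_{L^{2k}(\omega_z)}+(2C)^k\,\delta^{1/2}\log^k\frac e\delta .
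\]
The first term is at most $C_1^kk!$, by \eqref{eq:JN} and $k^k\le e^kk!$. So is the second, because $t^ke^{-t/2}\le2^kk!$ for $t>0$. Hence $N_\theta(f)\lesssim1$, and homogeneity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) holds, then (3) holds with $F_z=F$ and $\beta=F$, by \eqref{eq:JN}.

Assume (3), and let $|\lambda|=\lambda_1/2$. By Jensen's inequality, $|e^{\lambda(F_z-\beta(z))}|^2$ is dominated in $\D$ by the Poisson integral of $e^{\lambda_1|F_z-\beta(z)|}$. So $e^{\lambda(F_z-\beta(z))}$ lies in $H^2$, and its norm in $L^2(\omega_z)$ is at most $C_1^{1/2}$. This gives (2).

Assume (2), and fix $a_0\in E$. Let $E'\subset E$ be a finite set containing $a_0$. Let $\theta$ be the Blaschke product with simple zeros on $E'$, and let $f$ be a polynomial equal to $w$ on $E'$. The Pick norms for $E'$ are at most those for $E$. From
\[
\frac{(f-\beta(z))^k}{k!}=\frac1{2\pi i}\int_{|\lambda|=\lambda_0}e^{\lambda(f-\beta(z))}\,\frac{d\lambda}{\lambda^{k+1}}
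\]
we get \eqref{eq:moments} with $M=C_0/\lambda_0$. By Theorem~\ref{thm:suff}, the set
\[
\mathcal F=\{F\in\BMOA\,:\,\|F\|_*\le CM,\ F(a_0)=w(a_0)\}
\]
contains a function equal to $w$ on $E'$. The set $\mathcal F$ is compact for locally uniform convergence and does not depend on $E'$. By the finite intersection property, it contains a function equal to $w$ on all of $E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Let $S$ be the supremum in the statement. If $F\in\BMOA$ and $F\equiv f$, then $\int g\bar f\,dm=\int g\bar F\,dm$ for $g\in K_\theta^2$. Hence $S\lesssim\|F\|_*$ by Fefferman's theorem.

Conversely, suppose that $S<\infty$. By the Hahn--Banach theorem and Fefferman's theorem, there is $F\in\BMOA$ with $\|F\|_*\lesssim S$ such that $f-F$ is orthogonal to $K^2_\theta\cap zH^2$. The orthogonal complement of this space in $H^2$ is $\theta H^2+\C$. So $F+c\equiv f$ for some constant $c$, and Theorem~\ref{thm:inner} gives the estimate.

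In the same way, any bounded functional on $K^1_\theta\cap zH^1$ is represented by some $F\in\BMOA$. It is then also represented by $P_\theta F$, which lies in every $H^q$ with $q<\infty$.
\end{proof}

\section{Restrictions of outer functions and matrix weights}\label{sec:outer}

Let $W$ be a matrix $A_p$ weight, and let $x\ne0$. For every invertible $B$,
\[
\frac{|Bx|}{\|BW^{-1/p}\|}\le|W^{1/p}x|\le\|W^{1/p}B^{-1}\|\,|Bx| .
\]
By \eqref{eq:matrixAp}, the functions $|W^{1/p}x|^p$ are scalar $A_p$ weights, uniformly in $x$. Likewise, the functions $|W^{-1/p}y|^{p'}$ are uniformly in $A_{p'}$. Given an arc $I$, choose a nearly optimal $B$ in \eqref{eq:matrixAp}. Up to constants, the two integrands there are the sums of the scalar weights
\begin{equation}\label{eq:columns}
|W^{1/p}B^{-1}e_j|^p\qquad\text{and}\qquad|W^{-1/p}B^*e_j|^{p'},\qquad 1\le j\le d .
\end{equation}
Both necessity proofs below apply a scalar inequality to these weights.

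\begin{proof}[Proof of Theorem~\ref{thm:outer}]
If $W=O^*O$, then $\|W^{1/2}B^{-1}\|=\|OB^{-1}\|$ and $\|BW^{-1/2}\|=\|BO^{-1}\|$ on $\T$. Also, $\langle u\rangle_I\lesssim u(z_I)$ for $u\ge0$. Hence $O^*O\in A_2$ as soon as
\begin{equation}\label{eq:invA2}
\sup_{z\in\D}\inf_B\|OB^{-1}\|_{L^2(\omega_z)}\|BO^{-1}\|_{L^2(\omega_z)}<\infty .
\end{equation}

\emph{Necessity.} If $u$ is a scalar $A_2$ weight, then $u^\sigma\in A_2$ for some $\sigma>1$, and $\int u^\sigma d\omega_z\int u^{-\sigma}d\omega_z$ is bounded in $z$ \cite[Chapter VI]{Garnett}. Here $\sigma$ and the bound depend only on the $A_2$ constant of $u$. For $z\in T(I)$ we have $\int u^{-\sigma}d\omega_z\gtrsim\langle u^{-\sigma}\rangle_I\ge\langle u\rangle_I^{-\sigma}$, and so
\[
\int u^\sigma\,d\omega_z\lesssim\langle u\rangle_I^\sigma .
\]
Let $O$ be a Helson--Szeg\H{o} function that extends $V$. Apply this inequality to the weights \eqref{eq:columns}, with $p=2$ and $W=O^*O$. It gives \eqref{eq:invA2} with $L^{2\sigma}$ in place of $L^2$, and hence \eqref{eq:outer} with $q=2\sigma$.

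\emph{Sufficiency.} By \eqref{eq:outer}, $V$ and $V^{-1}$ have extensions $F$ and $G$ with entries in $H^q$. If $E$ is not a Blaschke sequence, these extensions are unique and $FG$ is the identity. Then \eqref{eq:outer} implies \eqref{eq:invA2} for $O=F$, and we are done.

Otherwise, let $\theta$ be the Blaschke product with simple zeros on $E$. After multiplying $B$ by a scalar, we may assume that each factor in \eqref{eq:outer} is bounded uniformly in $z$. Fix $2<s<q$, and take $R$ and $R_z$ from Proposition~\ref{prop:insertion}, applied to $F$ and $G$.

Since $R$ and $R^{-1}$ are in $L^s$, the Wiener--Masani theorem \cite{WM} gives $R^2=O_1^*O_1$, where $O_1$ has entries in $H^2$ and outer determinant. The entries of $O_1$ and $O_1^{-1}$ are in the Smirnov class and have boundary values in $L^s$, so they are in $H^s$. On $\T$ we have
\[
\|O_1R_z^{-1}\|=\|RR_z^{-1}\|,\qquad\|R_zO_1^{-1}\|=\|R_zR^{-1}\| .
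\]
Define $r>1$ by $1/r=1/q+1/s$. By \eqref{eq:holder}, \eqref{eq:prop1} and \eqref{eq:prop2},
\begin{align*}
\|FO_1^{-1}\|_{z,r}&\le\|FR_z^{-1}\|_{z,q}\,\|R_zO_1^{-1}\|_{L^s(\omega_z)}\lesssim1,\\
\|O_1G\|_{z,r}&\le\|O_1R_z^{-1}\|_{L^s(\omega_z)}\,\|R_zG\|_{z,q}\lesssim1 .
\end{align*}
Lemma~\ref{lem:bonsall}, applied to each entry, gives bounded holomorphic matrix functions $\Phi\equiv FO_1^{-1}$ and $\Psi\equiv O_1G$. Their product $\Phi\Psi$ is the identity on $E$. Thus $\Phi\Psi+\theta Q=\mathrm{Id}$ for some $Q\in M_d(H^\infty)$.

A unital ring has Bass stable rank one if, whenever $ab+c=1$, some element $a+cy$ is invertible. Treil \cite{Treil} proved that $H^\infty$ has this property. By Vaserstein's theorem \cite{Vaserstein} it passes to the matrix ring $M_d(H^\infty)$. So there is $Y$ such that $\Phi_1=\Phi+\theta QY$ is invertible in $M_d(H^\infty)$.

Let $O=\Phi_1O_1$. Then $O=V$ on $E$, and $O^{\pm1}$ have entries in $H^2$. Since $\Phi_1^{\pm1}$ are bounded, \eqref{eq:prop2} shows that \eqref{eq:invA2} holds with $B=R_z$. Hence $O$ is a Helson--Szeg\H{o} function.
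\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrixwolff}]
Necessity follows from the reverse H\"older inequality for the scalar weights \eqref{eq:columns}.

For sufficiency, let $V=W^{1/p}$, $q=p\sigma$ and $\tilde q=p'\sigma$. Let $\kappa$ exceed the supremum in \eqref{eq:matrixwolff}. For an arbitrary arc $J$, put
\[
n_J(x)=\langle|Vx|^q\chi_\Omega\rangle_J^{1/q},\qquad n_J'(y)=\langle|V^{-1}y|^{\tilde q}\chi_\Omega\rangle_J^{1/\tilde q} .
\]
These seminorms are finite, and $n_J/\kappa$ is compatible with $n'_J$ by \eqref{eq:matrixwolff}. For $I\in\dyad$ define
\[
\ell_I=\frac1{4\kappa}\sup_{J\supset I}\frac{|I|}{|J|}\,n_J,\qquad\ell_I'=\sup_{J\supset I}\frac{|I|}{|J|}\,n'_J,
\]
with suprema over all arcs containing $I$. We check the hypotheses of Lemma~\ref{lem:insertion}, using that $n_J\le(|L|/|J|)\,n_L$ for $J\subset L$, and the same for $n'$.

Let $J,J'\supset I$ and $L=J\cup J'$. Then
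\[
\frac{|I|}{|J|}\,n_J\le\frac{|I||L|}{|J|^2}\,n_L,\qquad\frac{|I|}{|J'|}\,n'_{J'}\le\frac{|I||L|}{|J'|^2}\,n'_L .
\]
Since $|I|\le\min(|J|,|J'|)$ and $|L|\le2\max(|J|,|J'|)$, the product of the two factors on the right is at most $4$. So each term in the definition of $\ell_I$ is compatible with each term in that of $\ell_I'$. Taking one supremum at a time, and using that compatibility is symmetric, we obtain (a).

Adding a neighbour of $I$ to an arc $J\supset I$ at most doubles the length of $J$. This gives (b) with $H=4$.

For (c), let $I'\subset I$ be dyadic, and let $J\supset I'$. If $|J|\ge|I|$, then comparison with $J\cup I$ shows that the term of $\ell_{I'}$ corresponding to $J$ is at most $4\ell_I$. If $|J|<|I|$, then $J\subset3I$. In that case $n_J(x)^q$ is bounded, at each point of $I'$, by the Hardy--Littlewood maximal function of $|Vx|^q\chi_{\Omega\cap3I}$. The integral of this last function is $\lesssim\ell_I(x)^q|I|$, so the weak-type inequality gives (c). The argument for $\ell'$ is the same.

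Take $R$ and $R_I$ from Lemma~\ref{lem:insertion}. Every arc is covered by two dyadic neighbours of comparable length. Since $p<q$ and $p'<\tilde q$, \eqref{eq:ins2} and \eqref{eq:ins3} show that $R^p$ satisfies \eqref{eq:matrixAp}.

For almost every $\zeta\in\Omega$, we have $n_I(x)\to|V(\zeta)x|$ and $n_I'(y)\to|V(\zeta)^{-1}y|$ for all $x,y$, as the dyadic arc $I$ shrinks to $\zeta$. Since $R(\zeta)$ is a cluster point of the matrices $R_I$, \eqref{eq:ins1} yields
\[
\|VR^{-1}\|+\|RV^{-1}\|\lesssim1\qquad\text{almost everywhere on }\Omega .
\]
Replacing $R$ by $V$ on $\Omega$ therefore preserves \eqref{eq:matrixAp}, and produces the required extension of $W$.
\end{proof}

\section{Traces of Bloch functions and martingales}\label{sec:bloch}

A holomorphic function on $\D$ is a Bloch function if it is Lipschitz from the hyperbolic metric to the Euclidean one. Let $(z_n)$ be an interpolating sequence. The conditions on $(w_n)$ considered in \cite{DLP} ask for $\beta\colon\D\to\C$ and $\lambda>0$ such that, with $\rho_n=\rho(z,z_n)$,
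\begin{gather}
\sup_{z\in\D}\ \sup_{0<r<1}\ \sum_{\rho_n<r}\exp\Big(\frac{\lambda|w_n-\beta(z)|^2}{-\log(1-r^2)}\Big)(1-\rho_n^2)<\infty,\label{eq:dlp1}\\
\sup_{z\in\D}\ \sup_{t>0}\ t\,\#\Big\{n:\exp\Big(\frac{\lambda|w_n-\beta(z)|^2}{-\log(1-\rho_n^2)}\Big)(1-\rho_n^2)>t\Big\}<\infty .\label{eq:dlp2}
\end{gather}
By \cite[Theorem~1.4]{DLP}, both hold for $w_n=b(z_n)$ and $\beta=b$ whenever $b$ is a Bloch function. Both remain true when the numbers $|w_n-\beta(z)|$ are decreased. Hence they also hold for $w_n=|b(z_n)|$ and $\beta=|b|$. We show that these data can violate the mean value property by an unbounded amount.

\begin{proof}[Proof of Theorem~\ref{thm:bloch}]
Let $b$ be a universal covering map from $\D$ onto $\C\setminus(\Z+i\Z)$. Its image contains no large discs, so $b$ is a Bloch function. Every finite radial limit of $b$ lies in the countable set $\Z+i\Z$. By the boundary uniqueness theorem, $b\notin H^1$, that is,
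\begin{equation}\label{eq:notH1}
\int|b(r\zeta)|\,dm(\zeta)\longrightarrow\infty\qquad(r\to1).
\end{equation}

For $k\ge1$, let $r_k=1-2^{-k}$ and
\[
\Lambda_k=\{0\}\cup\{r_k\zeta:\zeta^{2^k}=1\}.
\]
These sets are separated and satisfy Carleson's condition, uniformly in $k$. For deck transformations $\gamma_k$ of $b$, put
\[
S_k(z)=\sum_{a\in\gamma_k(\Lambda_k)}\big(1-\rho^2(z,a)\big).
\]
Then $S_k\le C$, and the set $\{S_k\ge2^{-k}\}$ is compact in $\D$. For fixed $k$, the function $S_k$ tends to zero locally uniformly as $|\gamma_k(0)|\to1$. The deck group is infinite and discrete, so we can choose the $\gamma_k$ one after another so that the sets $\{S_k\ge2^{-k}\}$ are pairwise disjoint.

It follows that $\sum_kS_k\le C+1$. Moreover, if $a\in\gamma_k(\Lambda_k)$ and $j\ne k$, then $S_k(a)\ge1$ and hence $S_j(a)<1/2$. So points from different sets $\gamma_k(\Lambda_k)$ are uniformly separated. Thus $(z_n)=\bigcup_k\gamma_k(\Lambda_k)$ is interpolating. As noted above, the numbers $w_n=|b(z_n)|$ satisfy \eqref{eq:dlp1} and \eqref{eq:dlp2}.

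Suppose that $F$ is a Bloch function and that $\mre F(z_n)-w_n$ is bounded. Since $b\circ\gamma_k=b$, the functions $\mre F\circ\gamma_k-|b|$ are bounded on $\Lambda_k$, uniformly in $k$. They are uniformly Lipschitz, and every point of the circle $|z|=r_k$ is within a bounded hyperbolic distance of $\Lambda_k$. So they are uniformly bounded on these circles as well. The mean value property gives
\[
\int|b(r_k\zeta)|\,dm(\zeta)\le\mre F(\gamma_k(0))+C'\le|b(0)|+C''
\]
for all $k$, which contradicts \eqref{eq:notH1}.
\end{proof}

\begin{rem}
By Makarov's correspondence \cite{Makarov}, \cite[Section~5]{DLP}, every real Bloch martingale $(M_I)$ satisfies $M_I=\mre F(z)+O(1)$ on $T(I)$ for some Bloch function $F$. The same example therefore answers the martingale form of the question in the negative.

The proof also shows that the trace of the Bloch space on an interpolating sequence need not be stable under $w\mapsto|w|$. So no condition that is monotone in the numbers $|w_n-\beta(z)|$ can describe it. Averages of signed values have to enter, as they do in the recent description by Hu and Zhou \cite{HZ} of the closure of $H^\infty$ in the Bloch space.
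\end{rem}

\end{document}
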